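\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cluster}{\textsc{$k$-Clustering$^q$}}
\newcommand{\fl}{\textsc{Facility Location$^q$}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A Simple Approximation Scheme for Clustering\\
in Low Highway Dimension Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldmann and Saulpic [JCSS 2021] showed that $k$-Median, $k$-Means, and Facility
Location have polynomial-time approximation schemes in graphs of constant highway
dimension~$h$. We give a short proof that starts from the definition of highway
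dimension and invokes no earlier theorem. It needs neither the town decomposition,
nor doubling metrics, nor a bound on the aspect ratio. The algorithm is also faster:
the degree of its polynomial does not depend on the accuracy. Separately, we show
that under the randomized Exponential Time Hypothesis the constant hidden in the
running time of Feldmann and Saulpic must grow like $\log h$, a rate that our
algorithm attains.
\end{abstract}

\section{Introduction}

In a clustering problem we choose a few centers in a metric space so that the other
points are close to them. The most studied objectives are \textsc{$k$-Median},
\textsc{$k$-Means}, and \textsc{Facility Location}. In general metrics they have no
polynomial-time approximation scheme (PTAS) unless P${}={}$NP~\cite{GK,JMS}, but such
schemes exist in the Euclidean plane and in doubling metrics~\cite{ARR,FRS,CFS}.

Transportation networks need not be doubling, since they may contain large stars.
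Their useful feature is that long journeys pass through few junctions. The highway
dimension of Abraham et al.~\cite{AFGW} measures this, and we use the version of
Feldmann, Fung, K\"onemann, and Post~\cite{FFKP}. We write $\beta_v(r)$ for the set
of vertices within distance $r$ of~$v$.

\begin{definition}\label{def:hd}
Fix a constant $c>4$. The \emph{highway dimension} of an edge-weighted graph is the
least integer $h$ with the following property. For each vertex $v$ and each $r>0$,
some set of at most $h$ vertices of $\beta_v(cr)$ meets every shortest path that is
longer than $r$ and is contained in $\beta_v(cr)$.
\end{definition}

Feldmann and Saulpic~\cite{FS} obtained a PTAS for all three problems when $h$ is
constant. Their proof, the only one we know of, builds on the main structural results
of three earlier papers~\cite{FFKP,Talwar,CFS}. Our aim is to give a direct one.

\subsection{Our results}

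We consider the problems in the same generality as~\cite{FS}. We are given a graph
$G=(V,E)$ with shortest-path metric $\dist$, \emph{facilities} $F\subseteq V$,
\emph{demands} $\chi:V\to\mathbb N_0$, and an integer $q\ge1$. Vertices of positive
demand are \emph{clients}, and $X$ is the largest demand. The connection cost of
$S\subseteq F$ is $\sum_v\chi(v)\dist(v,S)^q$. In \cluster{} we minimize it subject
to $|S|\le k$. In \fl{} each facility $f$ has an opening cost $w_f$, and we minimize
the connection cost plus $w(S)=\sum_{f\in S}w_f$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/2$. On $n$-vertex graphs of highway dimension $h$, both \cluster{}
and \fl{} have an algorithm that returns a $(1+\eps)$-approximation with probability
at least $1-\eps$ and runs in time
\[
2^{(2^qh/\eps)^{O(\log 2h)}}\cdot n^{O(h)}\log 2X .
\]
In particular, for every constant $h$ the running time is $(nX)^{(hq/\eps)^{O(q)}}$.
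\end{theorem}

The second bound is the one stated in~\cite{FS}. It follows from the first because
$2^q/\eps\le(1/\eps)^{2q}$, and its hidden constant is then of order $\log 2h$. It
also holds with a constant independent of $h$ once $n$ exceeds the first factor in
the display.

We do not prove that it holds for all $n$ with a constant independent of $h$. The
argument of~\cite{FS} does not give this either. The last line of its Section~3 (in
the arXiv version) estimates the size of an interface by
$2^{O(\log(h\log(1/\rho))\cdot\log(1/\rho))}\le(h/\rho)^{O(1)}$, but the left side
grows at least like $(1/\rho)^{\Omega(\log h)}$. Once this step is corrected, the
resulting time bound is never better than ours, up to hidden constants. In fact, a
constant independent of $h$ would refute the randomized Exponential Time Hypothesis,
which rules out randomized $2^{o(\nu)}$-time algorithms for \textsc{3-Sat} with $\nu$
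variables. This follows by taking $q=1$ and $h$ large in the next theorem.

\begin{theorem}\label{thm:hard}
Assume the randomized Exponential Time Hypothesis. There is $\eta>0$ such that, for
every fixed $q$ and every large enough fixed $h$, neither problem has a randomized
approximation scheme running in time $n^{O((1/\eps)^{\eta\log h})}$ on graphs of
highway dimension at most $h$. This holds even if $X=1$ and the hidden constant may
depend on $h$ and $q$.
\end{theorem}

\subsection{Related work}

\subparagraph*{On clustering problems.}
Dynamic programming over a random hierarchical decomposition was used for Euclidean
\textsc{$k$-Median} by Arora, Raghavan, and Rao~\cite{ARR} and carried to doubling
metrics by Talwar~\cite{Talwar}. Cohen-Addad, Feldmann, and Saulpic~\cite{CFS} made
it run in near-linear time, using the \emph{badly cut} points of
Cohen-Addad~\cite{CA}. Recent work gives nearly tight Euclidean bounds~\cite{CKSS}
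and allows one of the client and facility sets to be non-doubling~\cite{DHPSY}. In
our setting both may be non-doubling. Local search is another route to a PTAS in
doubling and minor-free metrics~\cite{FRS,CKM}.

\subparagraph*{On highway dimension.}
Before~\cite{FS}, the known schemes took quasi-polynomial time~\cite{FFKP} or time
exponential in $k$~\cite{BKS,BJKW}. More recently, Feldmann and Filtser~\cite{FF}
relaxed the definition and obtained a PTAS for TSP, as well as padded decompositions,
sparse covers, and tree covers.

\subsection{Our techniques}

We keep the plan of~\cite{CFS,FS}: decompose the graph at random, move badly cut
clients to a known solution, and run a dynamic program. Each of the three steps
becomes simpler.

\subparagraph*{On the decomposition.}
In~\cite{FS} one takes the town decomposition of~\cite{FFKP}, invokes the theorem
that each town has a hub set of low doubling dimension, builds a split-tree on each
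hub set, and merges these hierarchies. We apply Definition~\ref{def:hd} repeatedly
instead. We take the hubs of one ball, then the hubs of slightly smaller balls around
those hubs, and so on. A short induction shows that the resulting vertices serve both
as centers for the usual random ball carving~\cite{Talwar} and as the
\emph{interface} of~\cite{FS}. As in~\cite{FS}, the carving does not cut small towns.

A \emph{hierarchical decomposition} is a rooted tree of subsets of $V$, called
\emph{parts}. The root is $V$, the leaves are the singletons, and the children of a
part partition it. For non-empty $Z\subseteq V$, let $\Delta(Z)$ be the diameter of
the smallest part containing $Z$.

\begin{lemma}\label{lem:decomp}
Let $\gamma=\min\{2,c/2-1\}>1$ and $s=\lceil\log_\gamma16\rceil$. Given an integer
$t\ge s$, put $\rho=\gamma^{-t}$. In time $t\cdot n^{O(h)}$ we can sample a
hierarchical decomposition with the following properties.
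\begin{enumerate}
\item \textbf{Diameter:} each child of a part $B$ has diameter at most
$\diam(B)/\gamma$.
\item \textbf{Scaling:} $\Pr[\Delta(Z)>K\diam(Z)]\le\sigma/K$ for all non-empty
$Z\subseteq V$ and $K>0$, where $\sigma=(2h)^{O(1)}$ does not depend on $t$.
\item \textbf{Interface:} each non-leaf part $B$ comes with a set $I_B$ of at most
$(2h)^t$ vertices, all within distance $O(\diam(B))$ of $B$. If $u$ and $v$ lie in
different children of $B$, then some $p\in I_B$ satisfies
$\dist(u,p)+\dist(p,v)\le\dist(u,v)+4\rho\diam(B)$.
\end{enumerate}
\end{lemma}

\subparagraph*{On badly cut facilities.}
The structure lemma of~\cite{CFS}, which~\cite{FS} uses as a black box, inserts the
badly cut facilities of a known solution $L$ into an optimum without exceeding $k$
centers. We prove what we need by pairing the two solutions in advance, as Jain and
Vazirani~\cite{JV} do to round a combination of two solutions, and then swapping
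within pairs. The guarantee holds for every $L$. Standard bootstrapping therefore
replaces the initial constant-factor approximation.

\subparagraph*{On the dynamic program.}
We round the distances once, before the dynamic program starts. Its table is indexed
by the distance \emph{functions} that the facilities on one side of a cut induce on
the other side. This imitates algorithms for boolean-width~\cite{BTV}, and makes
correctness immediate. Interfaces serve only to count these functions. Seen from $t$
generations up, a part looks like a single point, so the count does not depend on the
height of the tree. This removes the reduction to logarithmically many levels
in~\cite{FS}, and it also accounts for the better running time.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and records two elementary facts.
Section~\ref{sec:decomp} proves Lemma~\ref{lem:decomp}, and Section~\ref{sec:alg}
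proves Theorem~\ref{thm:main}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}
and is not needed for the algorithm.

\section{Preliminaries}\label{sec:prelim}

The graph is connected and has positive edge lengths, $n\ge2$ vertices, and at least
one client. Logarithms are binary unless a base is shown. Hidden constants depend
only on $c$ unless we say otherwise. Arithmetic operations and uniform random draws
take unit time.

We treat both problems together. A \emph{solution} is a non-empty set $S\subseteq F$
with $|S|\le k$, where $k\le n$, and
$\cost(S)=w(S)+\sum_v\chi(v)\dist(v,S)^q$. For \cluster{} take $w=0$, and for \fl{}
take $k=n$. We fix an optimum solution $\opt$. We write $S(v)$ for a fixed nearest
element of $S$ to $v$, and $S_v=\dist(v,S)$.

\subparagraph*{On highway dimension.}
Let $H(v,r)$ be a smallest set as in Definition~\ref{def:hd}. Its elements are called
\emph{hubs}. Exhaustive search finds it in time $n^{O(h)}$: a candidate $H$ fails
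exactly if two vertices of $\beta_v(cr)\setminus H$ at distance more than $r$ keep
their distance in the subgraph induced by that set. This also computes
$h=\max_{u\ne v}|H(v,\dist(u,v)/c)|$.

An \emph{$r$-town} is a set $T$ with $\diam(T)\le r<\dist(T,V\setminus T)$. It equals
$\beta_v(r)$ for each $v\in T$, so any two intersecting towns are nested. Towns and
the next observation come from~\cite[Section~3]{FFKP}.

\begin{lemma}\label{lem:town}
If $\beta_u(r)$ is not an $r$-town, then $\beta_u(2r)$ contains a shortest path
longer than $r$.
\end{lemma}
\begin{proof}
Suppose that $x,y\in\beta_u(r)$ have distance more than $r$. As $\dist(x,y)\le2r$,
every vertex of a shortest $x$--$y$ path is within $r$ of one of its ends, and so
lies in $\beta_u(2r)$. If there is no such pair, then some $z\notin\beta_u(r)$ is
within $r$ of $\beta_u(r)$. Then $r<\dist(u,z)\le2r$, and we take a shortest $u$--$z$
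path.
\end{proof}

\subparagraph*{On pairing two solutions.}
The construction below follows~\cite{JV}, and the balls in the statement are the ones
used in~\cite{CFS}.

\begin{lemma}\label{lem:pair}
For any solution $L$ we can write $L=\{f_1,\dots,f_k\}$ and
$\opt=\{o_1,\dots,o_k\}$, with repetitions allowed, so that for every $f\in L$ the
ball $\beta_f(3\opt_f)$ contains both $f_i$ and $o_i$ for some~$i$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_m$ be the distinct vertices of the form $L(o)$ with $o\in\opt$.
Among the $o\in\opt$ with $L(o)=f_i$, let $o_i$ be one nearest to $f_i$. Then
$o_1,\dots,o_m$ are distinct as well, so both lists can be completed to length $k$.
Given $f\in L$, let $o=\opt(f)$ and choose $i\le m$ with $f_i=L(o)$. Then
$\dist(o_i,f_i)\le\dist(f_i,o)\le\dist(o,f)=\opt_f$, and the triangle inequality
finishes the proof.
\end{proof}

\section{Decomposing the graph}\label{sec:decomp}

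We now prove Lemma~\ref{lem:decomp}. Starting from $V$, we split each part $B$ with
at least two vertices as follows. Let $r_j=\diam(B)/\gamma^j$.

\begin{enumerate}
\item Let $H_0$ consist of any one vertex of $B$. For $j=1,\dots,t$ put
\[
H_j=H_{j-1}\cup\bigcup_{p\in H_{j-1}}H(p,r_j).
\]
Then $|H_j|\le(2h)^j$. The interface of $B$ is $I_B=H_t$.

\item Put two distinct vertices of $B$ in the same \emph{cell} if they lie in a
common $r_j$-town for some $1\le j\le t$. Since intersecting towns are nested, the
cells partition $B$, and each is a singleton or the intersection of $B$ with such a
town. So the diameter of a cell is at most $r_1$, and is smaller than its distance to
the rest of $B$.

\item Draw $\mu$ uniformly from $[r_1/4,r_1/2]$. For each $p\in H_s$ in turn, merge
all unused cells contained in $\beta_p(\mu)$, if there are any, into one child of
$B$. Each cell left over becomes a child by itself.
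\end{enumerate}

Every child has diameter at most $r_1$, which is the diameter property. The other two
properties both rest on the following lemma.

\begin{lemma}\label{lem:hubs}
Let $u$ and $v$ lie in different cells of $B$, and let $0\le j\le t$. Then
\begin{itemize}
\item[(a)] $H_j$ meets a shortest $u$--$v$ path, or
\item[(b)] $\dist(u,v)\le r_j$ and $\dist(u,H_j)\le2r_j$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ we have (b), and once (a) holds it continues to
hold. So assume (b) for $j-1$, and take $p\in H_{j-1}$ with
$\dist(u,p)\le2\gamma r_j$. Since $2\gamma+2\le c$, we have
$\beta_u(2r_j)\subseteq\beta_p(cr_j)$. Hence $H_j$ meets every shortest path in
$\beta_u(2r_j)$ that is longer than $r_j$.

If $\dist(u,v)>r_j$, then a shortest $u$--$v$ path is of this kind, because
$\dist(u,v)\le r_{j-1}\le2r_j$. This gives (a). Otherwise $\beta_u(r_j)$ contains
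both $u$ and $v$, so it is not an $r_j$-town. Lemma~\ref{lem:town} then supplies a
path of this kind, and a hub on it gives (b).
\end{proof}

We say that $B$ \emph{cuts} a non-empty set $Z\subseteq B$ if no child of $B$
contains $Z$.

\begin{lemma}\label{lem:cut}
The probability, over $\mu$, that $B$ cuts $Z$ is at most
$24(2h)^s\diam(Z)/\diam(B)$.
\end{lemma}
\begin{proof}
Let $z=\diam(Z)$. We may assume that $z\le r_1/4$, as otherwise the bound
exceeds~$1$, and that $Z$ contains vertices $u,v$ of different cells, as cells are
never cut. Every cell meeting $Z$ then has diameter less than $z$. So the union $U$
of these cells has diameter at most $3z$.

By Lemma~\ref{lem:hubs}, $\dist(u,H_s)\le\max\{z,2r_s\}\le r_1/4\le\mu$. Thus some
ball $\beta_p(\mu)$ with $p\in H_s$ meets~$U$. If the first such ball contains $U$,
then all of $U$ goes into one child. A given ball $\beta_p(\mu)$ meets $U$ without
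containing it only if $\dist(p,U)\le\mu<\dist(p,U)+3z$. This has probability at most
$12z/r_1\le24z/\diam(B)$. Now sum over $p\in H_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Vertices $u,v$ in different children of $B$ lie in different cells. By
Lemma~\ref{lem:hubs}, some $p\in H_t$ lies on a shortest $u$--$v$ path or within
$2r_t$ of $u$. The detour through $p$ is thus at most $4r_t=4\rho\diam(B)$. Also,
every vertex of $H_t$ is within $\sum_{j\ge1}cr_j=O(\diam(B))$ of $H_0$. This proves
the interface property.

For the scaling property let $z=\diam(Z)$. If $z=0$ then $\Delta(Z)=0$, so let $z>0$.
If $\Delta(Z)>Kz$, then $Z$ is cut by a part with diameter in
$(\gamma^iKz,\gamma^{i+1}Kz]$ for some $i\ge0$. For each $i$, at most one part
containing $Z$ has its diameter in this range, and this part is determined before its
own $\mu$ is drawn. By Lemma~\ref{lem:cut} the total probability is at most
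$\sum_{i\ge0}24(2h)^s/(\gamma^iK)=\sigma/K$, where
$\sigma=24(2h)^s\gamma/(\gamma-1)$.

Finally, fewer than $n$ parts are split, and each needs at most $tn$ sets $H(p,r_j)$.
\end{proof}

\section{The algorithm}\label{sec:alg}

Fix $0<\delta\le1/6$, to be chosen later. Let $t\ge s$ be the least integer for which
$\rho=\gamma^{-t}$ satisfies $8\rho\sigma\le\delta^2$. Then $t=O(\log(h/\delta))$.
Call a set $Z$ \emph{badly cut} if $8\rho\,\Delta(Z)>\delta\diam(Z)$. By the scaling
property, every fixed $Z$ satisfies
\begin{equation}\label{eq:bad}
\Pr[Z\text{ is badly cut}]\le\delta .
\end{equation}

The algorithm works in rounds. A round turns a solution $L$ into a new solution as
follows.
\begin{enumerate}
\item Sample a fresh decomposition using Lemma~\ref{lem:decomp}.
\item For each client $v$, set $\tilde v=L(v)$ if $\{v,L(v)\}$ is badly cut, and
$\tilde v=v$ otherwise.
\item With the rounded distance $\dist'$ defined below, return a solution $S$
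minimizing
\[
\cost'(S)=w(S)+\sum_{\text{clients }v}\chi(v)
\bigl(\dist(v,\tilde v)+\dist'(\tilde v,S)\bigr)^q .
\]
\end{enumerate}
Section~\ref{sec:approx} bounds the cost of the result, and Section~\ref{sec:dp}
implements step~3.

\subsection{Approximating the distances}\label{sec:approx}

Let $B$ be a non-leaf part and $v\in B$. Let $B[v]$ be the part containing $v$ that
lies $t$ generations below $B$, or $\{v\}$ if this leaf is reached sooner. Its
diameter is at most $\rho\diam(B)$. For $p\in I_B$, let $\lambda_B(v,p)$ be
$\max_{x\in B[v]}\dist(x,p)$, rounded up to a multiple of $\rho\diam(B)$. Thus
\[
\dist(v,p)\le\lambda_B(v,p)\le\dist(v,p)+2\rho\diam(B).
\]
Put $\dist'(v,v)=0$. If $u\ne v$ and $B$ is the smallest part containing both, put
\[
\dist'(u,v)=\min_{p\in I_B}\bigl(\lambda_B(u,p)+\lambda_B(v,p)\bigr).
\]
As usual $\dist'(v,S)=\min_{f\in S}\dist'(v,f)$, and an empty minimum is $\infty$.
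The interface property gives
\begin{equation}\label{eq:sandwich}
\dist(u,v)\le\dist'(u,v)\le\dist^+(u,v):=\dist(u,v)+8\rho\,\Delta(\{u,v\}).
\end{equation}
Because intersecting parts are nested, $\Delta$ is an ultrametric on pairs. Hence
$\dist^+$ obeys the triangle inequality. Moreover,
\begin{equation}\label{eq:good}
\dist^+(u,v)\le\dist(u,v)+\delta\diam(Z)
\quad\text{if $u,v\in Z$ and $Z$ is not badly cut.}
\end{equation}

\begin{lemma}\label{lem:round}
A round started from $L$ returns a solution of expected cost at most
$\cost(\opt)+10^{q+1}\delta\cost(L)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sandwich}, $\cost(S)\le\cost'(S)$ for all $S$. So it suffices to exhibit
a solution $\hat S$, depending on the decomposition, for which $\E[\cost'(\hat S)]$
obeys the stated bound.

Pair $L$ with $\opt$ by Lemma~\ref{lem:pair}, before the decomposition is sampled.
Call $f\in L$ \emph{bad} if $\beta_f(3\opt_f)$ is badly cut. For each $i\le k$, put
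$f_i$ into $\hat S$ if $f_i$ is bad, and put $o_i$ into $\hat S$ otherwise. Then
$\hat S$ is a solution. By~\eqref{eq:bad}, each facility of $\opt$ is missing from
$\hat S$ with probability at most~$\delta$, and
$\E[w(\hat S)]\le w(\opt)+\delta w(L)$.

Every $f\in L$ satisfies $\dist^+(f,\hat S)\le4\opt_f$. Indeed, if $f$ is bad then
$f\in\hat S$. Otherwise the ball $\beta_f(3\opt_f)$ is not badly cut, and it contains
a pair $f_i,o_i$, one of which is in $\hat S$. Then~\eqref{eq:good} gives
$\dist^+(f,\hat S)\le(3+6\delta)\opt_f\le4\opt_f$.

Now fix a client $v$, and let $y_v=\dist(v,\tilde v)+\dist'(\tilde v,\hat S)$. We
bound $y_v$ in two ways.

\emph{A bound that always holds.} Let $f=L(v)$. The sum
$\dist(v,\tilde v)+\dist^+(\tilde v,f)$ equals $L_v$ if $\{v,f\}$ is badly cut, and
is at most $(1+\delta)L_v$ otherwise, by~\eqref{eq:good}. As
$\opt_f\le L_v+\opt_v$, we get
\[
y_v\le\dist(v,\tilde v)+\dist^+(\tilde v,f)+\dist^+(f,\hat S)
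\le2L_v+4\opt_f\le10\max\{L_v,\opt_v\}.
\]

\emph{A bound that usually holds.} With probability at least $1-3\delta$, neither
$\{v,L(v)\}$ nor $\{v,\opt(v)\}$ is badly cut, and $\opt(v)\in\hat S$. In that case
$\tilde v=v$, and~\eqref{eq:good} gives $y_v\le(1+\delta)\opt_v$.

Since $(1+\delta)^q\le1+2^q\delta$, the two bounds give
\[
\E[y_v^q]\le(1+2^q\delta)\opt_v^q+3\delta\cdot10^q(L_v^q+\opt_v^q).
\]
Multiply by $\chi(v)$, sum over the clients, and add the opening costs. Using
$\cost(\opt)\le\cost(L)$, we obtain
$\E[\cost'(\hat S)]\le\cost(\opt)+7\cdot10^q\delta\cost(L)$.
\end{proof}

The next lemma is proved in Section~\ref{sec:dp}.

\begin{lemma}\label{lem:dp}
A solution minimizing $\cost'$ can be found in time $2^{(2h)^{O(t)}}n^{O(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find a solution of cost at most $3^qnX\cost(\opt)$. For \fl{}, each client
$v$ opens a facility $f$ minimizing $w_f+\chi(v)\dist(v,f)^q$. Each of these minima
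is at most $\cost(\opt)$.

For \cluster{} we use farthest-first traversal~\cite{Gonzalez}. Pick $k$ clients,
each as far as possible from the earlier ones, and open their nearest facilities. Let
$R$ be the largest value of $\opt_v$ over all clients. A client more than $2R$ from
all picked ones would yield $k+1$ clients with pairwise distances above $2R$. This is
impossible, as two of them share a facility of $\opt$. So every client is within $3R$
of an open facility, while $\cost(\opt)\ge R^q$.

Let $\theta=\eps^2/3$ and $\delta=\theta/10^{q+1}$. Run
$m=1+\lceil\log(3^qnX)\rceil$ rounds from this solution, each on the output of the
previous one. By Lemma~\ref{lem:round}, the final solution $S$ satisfies
\[
\E[\cost(S)]\le\Bigl(\frac1{1-\theta}+\theta^m3^qnX\Bigr)\cost(\opt)
\le(1+\eps^2)\cost(\opt).
\]
Markov's inequality, applied to $\cost(S)-\cost(\opt)\ge0$, shows that $S$ is a
$(1+\eps)$-approximation with probability at least $1-\eps$.

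We have $t=O(\log(2^qh/\eps))$, and so $(2h)^{O(t)}=(2^qh/\eps)^{O(\log2h)}$. The
running time now follows from Lemmas~\ref{lem:decomp} and~\ref{lem:dp}.
\end{proof}

\subsection{The dynamic program (proof of Lemma~\ref{lem:dp})}\label{sec:dp}

Make the tree binary by merging the children of each part one at a time. This gives
$2n-1$ nodes, and each node $A$ is a union of children of some part. The \emph{inner
profile} of a set $S\subseteq A$ is the function $\dist'(\cdot,S)$ on $V\setminus A$.
The \emph{outer profile} of a set $S\subseteq V\setminus A$ is the function
$\dist'(\cdot,S)$ on $A$.

\begin{lemma}\label{lem:profiles}
Each node $A$ has at most $n\cdot2^{(2h)^{O(t)}}$ distinct inner and outer profiles.
\end{lemma}
\begin{proof}
Let $A$ be a union of children of $B_0$, and let $B_0\subset B_1\subset\cdots$ be the
parts on the way from $B_0$ to the root. The sets $R_0=B_0\setminus A$ and
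$R_j=B_j\setminus B_{j-1}$ for $j\ge1$ partition $V\setminus A$. For $v\in A$ and
$u\in R_j$, the smallest part containing both is $B_j$, so
\[
\dist'(u,v)=\min_{p\in I_{B_j}}\bigl(\lambda_{B_j}(u,p)+\lambda_{B_j}(v,p)\bigr).
\]
If $j\ge t$, this value is the same for all $v\in A$, because $B_j[v]=B_{j-t}$.

The inner profile of a non-empty set $S$ is therefore determined by the numbers
$\min_{v\in S}\lambda_{B_j}(v,p)$ for $j<t$ and $p\in I_{B_j}$. The outer profile of
$S$ is determined by the numbers $\min_{u\in S\cap R_j}\lambda_{B_j}(u,p)$ for the
same $j$ and $p$, together with the common value of
$\dist'(v,S\cap\bigcup_{j\ge t}R_j)$ for $v\in A$. This last value has at most $n$
possibilities. There are at most $t(2h)^t$ other numbers. Each is $\infty$ or a
multiple of $\rho\diam(B_j)$ of size $O(\diam(B_j))$, and so has $O(1/\rho)=2^{O(t)}$
possibilities.
\end{proof}

\subparagraph*{The table.}
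For $x\in V$ and $y\in[0,\infty]$, let $g_x(y)$ be the sum of
$\chi(v)(\dist(v,x)+y)^q$ over the clients $v$ with $\tilde v=x$. Then
$\cost'(S)=w(S)+\sum_xg_x(\dist'(x,S))$. For a node $A$, an integer $0\le j\le k$, an
inner profile $\alpha$, and an outer profile $\omega$, define
\[
\Phi[A,j,\alpha,\omega]=\min_S\Bigl(w(S)+\sum_{x\in A}
g_x\bigl(\min\{\dist'(x,S),\omega(x)\}\bigr)\Bigr),
\]
where $S$ ranges over the $j$-element subsets of $A\cap F$ with inner profile
$\alpha$. At the root there is only one inner profile, and the only outer profile is
constantly $\infty$. So the least root entry with $j\ge1$ is the minimum of $\cost'$.

\subparagraph*{Computing the table.}
At a leaf there are at most two sets $S$ to try. Let $A$ have children $A_1,A_2$, and
write $\wedge$ for the pointwise minimum of two functions on their common domain.
Then
\[
\Phi[A,j,\alpha,\omega]=
\min_{\substack{j_1+j_2=j\\ \alpha_1\wedge\alpha_2=\alpha}}
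\Bigl(\Phi[A_1,j_1,\alpha_1,\omega\wedge\alpha_2]
+\Phi[A_2,j_2,\alpha_2,\omega\wedge\alpha_1]\Bigr).
\]
To see this, let $S_1\subseteq A_1$ and $S_2\subseteq A_2$ have inner profiles
$\alpha_1$ and $\alpha_2$. Their union has inner profile $\alpha_1\wedge\alpha_2$.
The function $\omega\wedge\alpha_2$ is an outer profile of $A_1$, namely that of
$S_2$ together with a set realizing $\omega$. For $x\in A_1$ we have
\[
\min\{\dist'(x,S_1\cup S_2),\omega(x)\}
=\min\{\dist'(x,S_1),(\omega\wedge\alpha_2)(x)\},
\]
and symmetrically for $x\in A_2$. Hence, once the sizes and inner profiles of $S_1$
and $S_2$ are fixed, the objective splits into the two subproblems shown.

\subparagraph*{The running time.}
The profile of a union is the minimum of the profiles. So we can list all profiles of
a node by starting from that of $\emptyset$, offering one vertex at a time, and
discarding duplicates. Listing them, filling the table, and tracing back a minimizer
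take time polynomial in $n$ and in the bound of Lemma~\ref{lem:profiles}. This proves
Lemma~\ref{lem:dp} and completes the proof of Theorem~\ref{thm:main}.

\section{Hardness for graphs of constant highway dimension}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by routing a hard instance through a grid, as is
common in geometric lower bounds~\cite{MS}. We then add layers of ever sparser and
faster roads, in the spirit of the network model of~\cite{AFGW}.

Let $\tau$ denote the vertex cover number. We use the following consequence of the
PCP theorem~\cite{ALMSS,AK}. For some constant $\zeta>0$, a 3-CNF formula can be
mapped in polynomial time to a number $\kappa$ and an $N$-vertex graph $Q$ of maximum
degree~$3$, such that $\tau(Q)\le\kappa$ if the formula is satisfiable and
$\tau(Q)>\kappa+\zeta N$ otherwise. If the formula has $\nu\ge2$ variables, we may
assume $N\le\nu^a$ for an absolute constant $a$.

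Fix an integer $d\ge1$, let $M=\lceil N^{1/d}\rceil$, and name the vertices of $Q$ by
distinct points of $\{0,\dots,M-1\}^d$. Every vertex that we create gets a
\emph{position} in $\Omega=\{0,\dots,M-1\}^{2d}$. Positions are compared in the
maximum norm.

Place each vertex $x$ of $Q$ at $(x,x)$. Route each edge $xy$ along shortest grid
paths from $(x,x)$ to $(x,y)$ and on to $(y,y)$. Subdivide the edge with one vertex
at each inner point of the route and a second vertex at $(x,y)$. The number of new
vertices on the edge is even and at most $2dM$. Call the resulting graph $Q'$, and
let $m=O(dMN)$ be its number of edges. Subdividing an edge twice raises $\tau$ by
exactly one, so $\tau(Q')-\tau(Q)$ is known. A position $(x',y')$ is used only by
routes of edges incident to $x'$ or $y'$, and hence holds $O(1)$ vertices.

The graph $G$ consists of layers $0,\dots,J$, where $J\ge1$ is least with $4^J\ge M$.
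\begin{itemize}
\item Layer $0$ has a facility for each vertex of $Q'$, at the same position. It also
has a client of demand~$1$ for each edge of $Q'$, placed at one of the two ends and
joined to both by edges of length~$1$. There are no other clients or facilities.
\item Layer $j\ge1$ has one vertex at each point of $\Omega$ whose coordinates are
multiples of $4^j$. This vertex has an edge of length $2^j$ to every vertex of a
lower layer whose position differs from its own by at most $4^j$.
\end{itemize}
For fixed $d$, the graph $G$ has $N^{O(1)}$ vertices.

\begin{lemma}\label{lem:hd}
The highway dimension of $G$ is at most $2^{bd}$, where $b$ depends only on $c$.
\end{lemma}
\begin{proof}
An edge of length $\ell$ changes the position by at most $\ell^2$. Conversely, two
vertices below layer $j$ whose positions differ by at most $4^j$ are at distance at
most $2^{j+1}$. For $j\le J$, we find a common neighbor in layer $j$ by rounding
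their coordinatewise maximum down to multiples of $4^j$. For $j>J$, we use the single
vertex of layer $J$, which is adjacent to all others.

It follows that a shortest path staying below layer $j\ge1$ has length at most
$2^{j+2}$. Otherwise, as its edges have length at most $2^{j-1}$, it has a subpath
with length in $(2^{j+2},2^{j+3}]$. The positions of the ends of this subpath differ
by at most $2^{j-1}2^{j+3}=4^{j+1}$. Their distance is thus at most $2^{j+2}$, a
contradiction.

Given $r>0$, let $j\ge0$ be least with $r<2^{j+3}$. Then the layers from $j$ upwards
meet every shortest path longer than $r$. We count their vertices in a ball
$\beta_v(cr)$ that is not a singleton. Edges at layer $i$ have length at least $2^i$,
so the ball meets only layers with $2^i\le cr$. Only $O(1)$ of these have $i\ge j$.
Positions in the ball differ from that of $v$ by at most $(cr)^2=O(4^j)$, so each
such layer contributes $2^{O(d)}$ vertices.
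\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a set $S$ of facilities leaves $u$ edges of $Q'$ uncovered. Its
connection cost is at least $m+u$, with equality if $u=0$, and it extends to a vertex
cover of size at most $|S|+u$. Take a $(1+\eps)$-approximation for \fl{} with unit
opening costs, or for \cluster{} with $k=\tau(Q')$ (we try all $k$). Since
$\tau(Q')\le m$, either one yields a vertex cover of size at most
$\tau(Q')+2\eps m$. For a suitable $\eps=\Theta(1/(dM))$ the error is at most
$\zeta N$, which decides the formula.

Given $h\ge2^b$, take $d=\lfloor(\log h)/b\rfloor\ge(\log h)/(2b)$. By
Lemma~\ref{lem:hd}, $G$ has highway dimension at most $h$. Put $\eta=1/(4ab)$. With
constants that depend on $h$, we get
\[
(1/\eps)^{\eta\log h}=O(N^{2b\eta})=O(\sqrt\nu).
\]
A scheme as in the theorem would therefore decide \textsc{3-Sat} in time
$2^{O(\sqrt\nu\log\nu)}$.
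\end{proof}

\end{document}
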